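\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{main}{Theorem 1}
\def \Z {\mathbb Z}
\def \E {\mathbf E}
\def \P {\mathbf P}

\begin{document}

\title{An exclusion system with unequal particles: comparison with
finite systems, and a gap in the possible rates of escape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particles initially fill a half-line of $\Z$ and perform
nearest-neighbour random walks with exclusion. Each particle has its
own left and right jump rates. Menshikov, Popov and Wade asked whether
bounded rates can make the leftmost particle escape like $t^\gamma$
with $1/2<\gamma<1$.

We show that they cannot. For arbitrary positive rates bounded by $B$,
the leftmost particle has an explicit speed $w\ge0$, and its
displacement differs from $wt$ by at most $(1+o(1))\sqrt{2Bt\log t}$,
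almost surely. The constant is attained by the symmetric simple
exclusion process. When the speed is zero, we also determine the mean
displacement up to a factor $3$.
\end{abstract}

\section{Introduction}

Let $X_1(t)<X_2(t)<\cdots$ be the positions of particles on $\Z$ which
move as follows. Particle $k$ tries to jump one step to the left at
rate $a_k>0$ and one step to the right at rate $b_k>0$. An attempt
succeeds if the target site is empty. Unless stated otherwise, we start
from the \emph{packed} configuration $X_k(0)=k-1$. We write
$$
Y_k(t)=k-1-X_k(t),\qquad \eta_k(t)=Y_k(t)-Y_{k+1}(t).
$$
Thus $Y_k$ is the displacement of particle $k$ to the left, and the
\emph{gap} $\eta_k$ counts the empty sites between particles $k$ and
$k+1$.

There is a well-known interpretation as a line of queues, with the
empty sites as customers. They enter queue $1$ at rate $a_1$. A
non-empty queue $k$ passes a customer to queue $k+1$ at rate $a_{k+1}$,
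and to queue $k-1$ at rate $b_k$. (For $k=1$ the latter customer
leaves.) Then $Y_1(t)$ is the number of customers present at time $t$.

How fast can the leftmost particle get away? Linear escape is easy to
arrange. If all rates equal $1/2$, then $Y_1(t)\sim\sqrt{t\log t}$
almost surely, by a theorem of Arratia \cite{arratia}. Menshikov, Popov
and Wade \cite{mpw2} found rates for which $Y_1(t)=t^{\gamma+o(1)}$,
with any prescribed $\gamma\in(0,1/2)$. In Section 1.1 of their paper
they pose the following problem. Are there bounded positive rates for
which, starting from a configuration with finitely many non-zero gaps,
$$
\frac{\log|X_1(t)|}{\log t}\longrightarrow\gamma
\qquad\mbox{for some }\gamma\in(1/2,1)\,?
$$
No regularity is assumed: the particles may be biased in either
direction, and their rates may come arbitrarily close to $0$.

In Section 2 we compare the process with stationary finite systems
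which carry a prescribed current. In Section 3 we state Theorem 1,
which answers the question in the negative, and relate it to earlier
work. The theorem shows that no zero-speed system beats, to leading
order, the symmetric one with the largest permitted rates. It is proved
in Section 4.

\section{Comparison with finite systems}

In this section the rates need not be bounded. Give particle $k$ a left
and a right Poisson clock, of rates $a_k$ and $b_k$, all clocks being
independent. At a ring of these clocks we make the replacement
\begin{equation}
\label{maps}
Y_k\to\min(Y_k+1,Y_{k-1}),\qquad\mbox{respectively}\qquad
Y_k\to\max(Y_k-1,Y_{k+1}),
\end{equation}
where $Y_0=\infty$. Both maps preserve the coordinatewise order.

Let $Y^{(m)}$ be the process in which the particles beyond $m$ are held
at their initial positions. It increases with $m$, and we define $Y$ as
the limit. For bounded rates this is the usual process. Indeed, almost
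surely some particle has no ring during $[0,t]$, so that $Y=Y^{(m)}$ on
$[0,t]$ for all large $m$.

For $v\ge0$ define numbers $\rho_k(v)$ by
\begin{equation}
\label{flux}
\rho_0(v)=1,\qquad a_k\rho_{k-1}(v)-b_k\rho_k(v)=v,\quad k\ge1.
\end{equation}
If each gap $k$ were non-zero with probability $\rho_k(v)$, every
particle would have mean velocity $v$ to the left. The solution of
(\ref{flux}) is
\begin{equation}
\label{sol}
\rho_k(v)=\alpha_k(1-vR_k),\qquad\mbox{where}\quad
\alpha_k=\frac{a_1\cdots a_k}{b_1\cdots b_k},\quad
R_k=\sum_{j=1}^k\frac1{b_j\alpha_j}.
\end{equation}
Let $R_\infty=\lim_k R_k\in(0,\infty]$, and put
\begin{equation}
\label{speed}
w=\max\Big\{\frac1{R_\infty},\
\sup_{k\ge1}\frac{1-1/\alpha_k}{R_k}\Big\}.
\end{equation}
So $w$ is the smallest $v\ge1/R_\infty$ for which all $\rho_k(v)\le1$.
Note that $0\le w\le1/R_1=a_1$.

Suppose that $v>0$ and $n\ge1$ satisfy $0<\rho_k(v)<1$ for $1\le k<n$.
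By a \emph{$v$-system of size $n$} we mean an exclusion system
$Y'_1\ge\cdots\ge Y'_n$ of the following kind. The first $n-1$
particles have their original rates. The last one has no particle to
its right, and has a left rate $a'>0$ and a right rate $b'\ge0$ such
that
\begin{equation}
\label{last}
a'\rho_{n-1}(v)-b'=v.
\end{equation}
The initial gaps are independent of each other and of the clocks, with
$\P(\eta'_k(0)\ge j)=\rho_k(v)^j$. We are free to translate the whole
system. The use of Burke's theorem in the next lemma is classical; see
Kipnis \cite{kipnis}.

\begin{lemma}
\label{burke}
Let $\lambda$ be the left rate of the first particle of a $v$-system,
and let $Z(s)=Y'_1(s)-Y'_1(0)-vs$. Then $\E Z(t)=0$ and, for $x>0$,
\begin{equation}
\label{tail}
\P\Big(\sup_{s\le t}|Z(s)|>2x\Big)\le
4\exp\Big(-\frac{x^2}{2(\lambda t+x)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The left jumps of the first particle are never blocked, so they form a
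Poisson process of rate $\lambda$. We claim that its right jumps form a
Poisson process of rate $\lambda-v$. For $n=1$ this is (\ref{last}).

For $n\ge2$ the gaps form an open Jackson network. Subtracting
consecutive equations in (\ref{flux}) and (\ref{last}) gives
\begin{align*}
(b_k+a_{k+1})\rho_k&=a_k\rho_{k-1}+b_{k+1}\rho_{k+1},
\qquad 1\le k<n-1,\\
(b_{n-1}+a')\rho_{n-1}&=a_{n-1}\rho_{n-2}+b',
\end{align*}
where $\rho_k=\rho_k(v)$. These are the traffic equations, so queue $k$
has load $\rho_k<1$. For a finite open Jackson network with loads below
$1$, the product of the corresponding geometric laws is stationary, and
in equilibrium the customers leaving the network from a given queue
form a Poisson process \cite[Section 2.4]{kelly}. For queue $1$ this
process has rate $b_1\rho_1=a_1-v$, which proves the claim.

Hence $Z$ is the difference of two (possibly dependent) compensated
Poisson processes of rates at most $\lambda$. Apply the maximal form of
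Bernstein's inequality to each of them.
\end{proof}

Now let $v>w$. Then $vR_\infty>1$, so
$$
n(v)=\min\{k\ge1:\rho_k(v)\le0\}
$$
is finite. For $1\le k<n(v)$ we have $0<\rho_k(v)<\rho_k(w)\le1$. Let
$G_v$ be a sum of independent geometric variables with these parameters
$\rho_k(v)$, and let
$$
M(v)=\E G_v=\sum_{1\le k<n(v)}\frac{\rho_k(v)}{1-\rho_k(v)}.
$$

\begin{lemma}
\label{upper}
For each $v>w$ there is a coupling such that
$$
Y_1(s)\le G_v+vs+Z(s)\qquad\mbox{for all }s\ge0,
$$
where $Z$ is as in Lemma \ref{burke}, with $\lambda\le\max(a_1,v)$. In
particular,
$$
\E Y_1(t)\le\Phi(t):=\inf_{v>w}\big\{vt+M(v)\big\}.
$$
\end{lemma}

\begin{proof}
Take the $v$-system of size $n=n(v)$ with $a'=v/\rho_{n-1}(v)$ and
$b'=0$. Since $\rho_n(v)\le0$, equation (\ref{flux}) gives
$a'\ge a_n$. Place the system so that $Y'_n(0)=0$. Then all
$Y'_k(0)\ge0$, and $Y'_1(0)=G_v$.

Run its first $n-1$ particles with the clocks of $Y$. Let its last
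particle use the left clock of particle $n$, together with an
additional left clock of rate $a'-a_n$. For $m\ge n$, the inequalities
$Y^{(m)}_k\le Y'_k$, $k\le n$, survive every shared ring, by
(\ref{maps}). An additional ring can only raise $Y'_n$, and a right
ring of particle $n$ can only lower $Y^{(m)}_n$. So the inequalities
hold at all times. Now let $m\to\infty$.
\end{proof}

Before using this bound, we show that little is lost in it when $w=0$.

\begin{proposition}
\label{twosided}
For arbitrary positive rates with $w=0$, and all $t>0$,
$$
\tfrac13\Phi(t)\le\E Y_1(t)\le\Phi(t).
$$
\end{proposition}

\begin{proof}
Only the lower bound remains to be proved. Note that $w=0$ implies
$\alpha_k\le1$ for all $k$. Put $y=\E Y_1(t)\in(0,\infty)$ and $v=y/t$,
and work with $Y^{(m)}$ for some $m\ge n(v)$. Its gaps
$\eta=(\eta_1,\dots,\eta_m)$ form a Markov chain with bounded rates,
which is reversible for the (possibly infinite) measure
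$\pi(\xi)=\prod_k\alpha_k^{\xi_k}$. Hence
$$
\P_0\big(\eta(s)=\xi\big)=\pi(\xi)\,\P_\xi\big(Y^{(m)}_1(s)=0\big).
$$
Increasing a coordinate of $\xi$ cannot increase the first factor. By
(\ref{maps}), it cannot increase the second either. (Monotone densities
are used in the same way for spin systems in \cite{pw}.) It follows
that $\P_0(\eta_k(s)=j)$ is non-increasing in $j$.

Let $S$ be an independent uniform time in $[0,t]$, and put $p_0=1$ and
$p_k=\P_0(\eta_k(S)>0)$. Adding an independent uniform variable on
$[0,1]$ to $\eta_k(S)$ gives a non-negative variable with density at
most $1-p_k$. Its mean is therefore at least $1/(2(1-p_k))$, and so
\begin{equation}
\label{half}
\E\eta_k(S)\ge\frac{p_k}{2(1-p_k)}.
\end{equation}
On the other hand, counting the jumps of particle $k\le m$ gives
$$
a_kp_{k-1}-b_kp_k=\frac{\E Y^{(m)}_k(t)}{t}\le v .
$$
By (\ref{flux}) and induction, $p_k\ge\rho_k(v)$. Finally,
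$\E Y^{(m)}_1(s)$ is non-decreasing in $s$, because the process is
monotone and starts in its lowest state. With (\ref{half}) we get
$$
y\ge\E Y^{(m)}_1(S)=\sum_{k=1}^m\E\eta_k(S)\ge\tfrac12M(v).
$$
Thus $\Phi(t)\le vt+M(v)\le3y$.
\end{proof}

\section{Systems with bounded rates}

We now turn to the setting of the problem in Section 1:
\begin{equation}
\label{bounded}
0<a_k\le B,\qquad 0<b_k\le B,\qquad k=1,2,\dots
\end{equation}
If all $\alpha_k\le1$, then $R_k\ge k/B$. So under (\ref{bounded}) we
have $w=0$ exactly when $a_1\cdots a_k\le b_1\cdots b_k$ for every $k$.
Our main result is the following.

\begin{main}
Assume (\ref{bounded}), and let $w$ be given by (\ref{speed}).
\begin{enumerate}[(a)]
\item
For all $t\ge e^2/B$,
$$
wt\le\E Y_1(t)\le wt+\sqrt{2Bt\log(Bt)}.
$$
If $w>0$, then also $\E Y_1(t)\le wt+2\sqrt{Bt(1+B/w)}$.
\item
Almost surely,
$$
0\le\liminf_{t\to\infty}\frac{Y_1(t)-wt}{\sqrt{t\log t}}
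\le\limsup_{t\to\infty}\frac{Y_1(t)-wt}{\sqrt{t\log t}}\le\sqrt{2B}.
$$
\item
If $w>0$, then $\log|X_1(t)|/\log t\to1$ almost surely. If $w=0$, then
the upper limit of this ratio is almost surely at most $1/2$. In
particular, no exponent $\gamma\in(1/2,1)$ can occur.
\end{enumerate}
Statements (b) and (c) hold for every initial configuration with
finitely many non-zero gaps.
\end{main}

\noindent
{\bf Remarks:}

\smallskip\noindent
(i) The equations (\ref{flux}), and both terms in (\ref{speed}), are
familiar from earlier work. Malyshev, Menshikov, Popov and Wade
\cite{mmpw} showed that a finite system splits into stable `clouds'. If
the first $k$ particles form such a cloud, its velocity to the left is
$(1-1/\alpha_k)/R_k$. For the semi-infinite system, Menshikov, Popov
and Wade \cite{mpw1,mpw2} obtain the speed $1/R_\infty$ when
(\ref{flux}) has a solution with all $\rho_k\in(0,1)$, $k\ge1$. Their
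finer bounds come from comparisons with the stationary process and with
an $M/G/\infty$ queue. Comparison with a finite system under `infinite
pressure' at its last particle appears in their work \cite{mpw3} on
random rates. Optimizing over a family of stationary systems is
standard for totally asymmetric exclusion; see for instance \cite{sk}.

Theorem 1 needs no stability assumption. The point is to impose a
current slightly \emph{larger} than $w$. This forces the profile
$\rho_k$ to reach $0$ after finitely many steps, and Lemma
\ref{profile} below bounds the length of the resulting system uniformly
over all rates satisfying (\ref{bounded}).

\smallskip\noindent
(ii) The constant $\sqrt{2B}$ in (b) cannot be lowered. If
$a_k=b_k=B$ for all $k$, then Arratia's theorem \cite[Theorem
2]{arratia} and a change of time scale give
$Y_1(t)/\sqrt{t\log t}\to\sqrt{2B}$ almost surely. Together with the
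examples in \cite{mpw2}, Theorem 1 shows that the positive escape
exponents which bounded rates can produce are precisely those in
$(0,1/2]\cup\{1\}$.

\smallskip\noindent
(iii) For the mean displacement, all the missing exponents appear once
(\ref{bounded}) is dropped. Take $a_k=b_k=k^\kappa$ with $0<\kappa<1$.
Then $\alpha_k=1$, $R_k\asymp k^{1-\kappa}$ and $w=0$. As $v\to0$,
$$
M(v)=\sum_{k\ge1:\,vR_k<1}\Big(\frac1{vR_k}-1\Big)
\asymp v^{-1/(1-\kappa)}.
$$
Proposition \ref{twosided} now gives
$\E Y_1(t)\asymp t^{1/(2-\kappa)}$ as $t\to\infty$.

\section{Proof of Theorem 1}

Throughout this section we assume (\ref{bounded}). We begin with the
deterministic estimate announced in Remark (i).

\begin{lemma}
\label{profile}
Let $L>0$ and $v=w+B/L$. Then, for $1\le k<n(v)$,
\begin{equation}
\label{deficit}
1-\rho_k(v)\ge\frac1L\sum_{j=0}^{k-1}\Big(1+\frac wB\Big)^j\ge\frac kL .
\end{equation}
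Consequently:
\begin{enumerate}[(a)]
\item $M(v)\le L\log L$ if $L\ge1$.
\item $M(v)\le L(1+B/w)$ if $w>0$.
\item $\mathrm{Var}(G_v)\le2L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le k<n(v)$ put $r_k=\rho_k(w)$. Recall that
$0<\rho_k(v)\le r_k\le1$. So we can write $\rho_k(v)=r_k(1-d_k)$, with
$d_0=0$ and $0\le d_k<1$. For $1\le k<n(v)$, equation (\ref{flux}) at
$w$ reads $a_kr_{k-1}=b_kr_k+w$. Substituting this into the equation at
$v$, we get
$$
(b_kr_k+w)(1-d_{k-1})-b_kr_k(1-d_k)=w+\frac BL,
$$
that is,
$$
b_kr_k\,(d_k-d_{k-1})=\frac BL+wd_{k-1}.
$$
Since $0<b_kr_k\le B$, it follows that $d_k\ge(1+w/B)d_{k-1}+1/L$.
Iterating this, and using $1-\rho_k(v)\ge d_k$, gives (\ref{deficit}).

In particular, only indices $k<L$ contribute to $M(v)$. So for $L\ge1$,
$$
M(v)\le\sum_{1\le k<L}\Big(\frac Lk-1\Big)
\le(L-1)+\int_1^L\Big(\frac Lx-1\Big)\,dx=L\log L .
$$
Keeping only the last term of the sum in (\ref{deficit}), we find for
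$w>0$ that
$$
M(v)\le L\sum_{k\ge1}(1+w/B)^{1-k}=L(1+B/w).
$$
Finally, the $k$th summand of $G_v$ has variance
$\rho_k(v)/(1-\rho_k(v))^2\le L^2/k^2$, which proves (c).
\end{proof}

Next we need a comparison in the other direction.

\begin{lemma}
\label{lower}
For all $t,x>0$ we have $\E Y_1(t)\ge wt$ and
\begin{equation}
\label{lowtail}
\P\Big(\inf_{s\le t}\big(Y_1(s)-ws\big)<-2x\Big)\le
4\exp\Big(-\frac{x^2}{2(Bt+x)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $Y_1\ge0$, we may suppose $w>0$. It is enough to prove both
statements with $w$ replaced by an arbitrary $v\in(0,w)$, and then to
let $v\uparrow w$. We use $v$-systems with $a'=a_n$ and
$b'=b_n\rho_n(v)$, placed so that $Y'_1(0)=0$. They share all clocks
with $Y$, except possibly the right clock of particle $n$. Initially
$Y'_k\le Y_k$ for $k\le n$, and Lemma \ref{burke} applies with
$\lambda=a_1\le B$. There are two cases.

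Suppose first that $\rho_n(v)\ge1$ for some $n\ge1$, and take the
smallest such $n$. By (\ref{sol}) the earlier $\rho_k(v)$ are positive,
so the $v$-system of size $n$ exists. As $b'\ge b_n$, we can let the
right clock of its last particle contain all right rings of particle
$n$ of $Y$. Each of its rings lowers $Y'_n$ by one and lowers $Y_n$ by
at most one. Hence $Y'_1\le Y_1$ at all times, and the result follows
from Lemma \ref{burke}.

Suppose now that $\rho_k(v)<1$ for all $k\ge1$. Then the supremum in
(\ref{speed}) is at most $v$, so $w=1/R_\infty$. Therefore all
$\rho_k(v)$ are positive, and (\ref{flux}) gives
$\rho_k(v)\ge v/a_{k+1}\ge v/B$. Take any $n$, and give the last
particle of the $v$-system an independent right clock. Let $A_n$ be the
event that $Y'_n(s)\le0$ for all $s\le t$. Since $Y_n\ge0$, on $A_n$ we
have $Y'_n\le Y_n$ throughout $[0,t]$. By (\ref{maps}) the same then
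holds for all smaller indices.

Each initial gap is non-zero with probability at least $v/B$, so
$Y'_n(0)\to-\infty$ in probability. The number of left rings of
particle $n$ during $[0,t]$ has mean at most $Bt$. Hence
$\P(A_n)\to1$, and the tail bound follows from (\ref{tail}). For the
mean, let $N$ be the number of left rings of particle $1$ during
$[0,t]$. Then $Y'_1(t)\le N$, and so
$$
\E Y_1(t)\ge\E\big(Y'_1(t);A_n\big)\ge vt-\E\big(N;A_n^c\big)
\longrightarrow vt
$$
as $n\to\infty$.
\end{proof}

We can now finish the proof of Theorem 1. Put $T=Bt$ and
$h(T)=\sqrt{T\log T}$. For $T\ge e^2$ choose
\begin{equation}
\label{choice}
L=\sqrt{2T/\log T},\qquad v=w+B/L .
\end{equation}
Then $1\le L\le\sqrt T$, so Lemma \ref{profile}(a) gives
\begin{equation}
\label{opt}
(v-w)t+M(v)\le\frac TL+\frac L2\log T=\sqrt2\,h(T).
\end{equation}
With Lemmas \ref{upper} and \ref{lower}, this proves the first
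statement in (a). For the second, use Lemma \ref{profile}(b) with
$L=\sqrt{T/(1+B/w)}$ instead.

To prove (b), fix $\delta\in(0,1)$ and keep the choice (\ref{choice}).
By Chebyshev's inequality and Lemma \ref{profile}(c),
$$
\P\big(G_v>M(v)+\delta h(T)\big)\le\frac{2L^2}{\delta^2h(T)^2}
=\frac4{\delta^2(\log T)^2}.
$$
In Lemma \ref{upper} we have $\lambda\le2B$, because $w\le a_1\le B$
and $L\ge1$. Apply (\ref{tail}) with $x=\delta h(T)\le T$. Together
with (\ref{opt}) this gives
$$
\P\Big(\sup_{s\le t}\big(Y_1(s)-ws\big)>(\sqrt2+3\delta)h(T)\Big)
\le\frac4{\delta^2(\log T)^2}+4T^{-\delta^2/6}.
$$
In the same way, (\ref{lowtail}) gives
$$
\P\Big(\inf_{s\le t}\big(Y_1(s)-ws\big)<-2\delta h(T)\Big)
\le4T^{-\delta^2/4}.
$$
Both bounds are summable along $T_j=(1+\delta)^j$. By Borel--Cantelli,
almost surely, for all large $j$ and all $s\le T_j/B$,
$$
-2\delta h(T_j)\le Y_1(s)-ws\le(\sqrt2+3\delta)h(T_j).
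$$
Now $h(T_j)/h(T_{j-1})\to\sqrt{1+\delta}$ and
$h(Bt)\sim\sqrt{Bt\log t}$. Letting $\delta\to0$ along a sequence
proves (b). Since $X_1=-Y_1$, statement (c) follows.

Finally, let $\tilde Y$ start from a configuration with finitely many
non-zero gaps. Then $|\tilde Y_k(0)|\le c$ for some $c$ and all $k$.
The maps (\ref{maps}) preserve order and commute with translations. So,
using the same clocks for both processes, we have
$|\tilde Y_1(t)-Y_1(t)|\le c$ for all $t$. Thus (b) and (c) hold for
$\tilde Y$ as well, and Theorem 1 is proved. \qed

\begin{thebibliography}{9}

\bibitem{arratia}
Arratia, R. (1983),
The motion of a tagged particle in the simple symmetric exclusion
system on $\Z$.
{\sl Ann. Probab.} {\bf 11}, 362--373.

\bibitem{kelly}
Kelly, F.P. (1979),
{\sl Reversibility and Stochastic Networks}. Wiley, Chichester.

\bibitem{kipnis}
Kipnis, C. (1986),
Central limit theorems for infinite series of queues and applications
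to simple exclusion.
{\sl Ann. Probab.} {\bf 14}, 397--408.

\bibitem{mmpw}
Malyshev, V., Menshikov, M., Popov, S., Wade, A. (2023),
Dynamics of finite inhomogeneous particle systems with exclusion
interaction.
{\sl J. Stat. Phys.} {\bf 190}.

\bibitem{mpw1}
Menshikov, M., Popov, S., Wade, A. (2025),
Semi-infinite particle systems with exclusion interaction and
heterogeneous jump rates.
{\sl Probab. Theory Related Fields}.

\bibitem{mpw2}
Menshikov, M., Popov, S., Wade, A. (2026),
Dynamics of the leftmost particle in heterogeneous semi-infinite
exclusion systems. arXiv:2602.03492.

\bibitem{mpw3}
Menshikov, M., Popov, S., Wade, A. (2026),
Dynamics for exclusion processes with random environments of particle
jump rates. arXiv:2610.03206.

\bibitem{pw}
Peres, Y., Winkler, P. (2013),
Can extra updates delay mixing?
{\sl Comm. Math. Phys.} {\bf 323}, 1007--1016.

\bibitem{sk}
Sepp\"al\"ainen, T., Krug, J. (1999),
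Hydrodynamics and platoon formation for a totally asymmetric exclusion
model with particlewise disorder.
{\sl J. Stat. Phys.} {\bf 95}, 525--567.

\end{thebibliography}
\end{document}
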